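# Matching Cut: the dichotomy for forbidden linear forests, and bipartite graphs of radius three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Matching Cut on $P_t$-free graphs is polynomial-time solvable for $t\le 12$ and NP-complete for $t\ge 13$. The best previous bounds were $t\le 8$ and $t\ge 14$. More generally, we determine the complexity on $H$-free graphs for every linear forest $H$. We also prove NP-completeness for bipartite graphs of radius at most 3, which completes the radius dichotomy for bipartite graphs.

## 1. Introduction

A *matching cut* of a connected graph is an edge cut that is a matching. Matching Cut asks whether a given connected graph has one. It is NP-complete [1]. A graph is *$H$-free* if it has no induced copy of $H$. We write $P_t$ for the path on $t$ vertices and $+$ for disjoint union. A *linear forest* is a disjoint union of paths.

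### Previous results

Lucke, Paulusma and Ries [10] proved that Matching Cut on graphs of radius at most $r$ is polynomial for $r\le2$ and NP-complete for $r\ge3$. They deduced that it is polynomial on $(sP_3+P_6)$-free graphs for every $s$, extending Feghali's result for $P_5$-free graphs [2]. They asked about bipartite graphs of radius 3 and for a classification on $H$-free graphs. To our knowledge, the best results on these questions are the following.

* **Algorithms.** By Lucke, Marchand and Olbrich [9], combined with [10], the problem is polynomial on $H$-free graphs when $H$ is $sP_3+P_8$, $sP_3+P_4+P_6$ or $sP_3+S_{1,1,3}$. Here $S_{1,1,3}$ is a claw with one edge subdivided twice.
* **Hardness for linear forests.** The problem is NP-complete on $3P_5$-free graphs (Lucke, Paulusma and Ries [11]) and on $(3P_6,2P_7,P_{14})$-free graphs (Le and Le [7]).
* **Bipartite graphs.** The problem is NP-complete for radius at most 4 (Le and Le [6]). Radius 3 was left open in [10] and again by Lucke [8].

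### New results

**Theorem 1.** Let $H$ be a linear forest. If $H$ is an induced subgraph of
$$sP_3+P_{12}\qquad\text{or}\qquad sP_3+P_6+P_8$$
for some $s\ge0$, then Matching Cut is polynomial-time solvable on $H$-free graphs. Otherwise it is NP-complete on $H$-free graphs.

In particular, Matching Cut on $P_t$-free graphs is polynomial for $t\le12$ and NP-complete for $t\ge13$. Both algorithmic cases are new, as is hardness for $P_{13}$, $3P_4$ and $P_4+P_9$. The exponent of the running time comes from Ramsey's theorem and is very large.

**Theorem 2.** Matching Cut is NP-complete on bipartite graphs of radius at most 3. Hence the radius dichotomy of [10] holds even within bipartite graphs.

Section 2 contains the hardness proofs, and Sections 3–6 the algorithm.

Several ingredients come from earlier work. Propagating colours and finishing with 2-SAT follows Le and Le [6], and our further propagation rules appear in [9]. Using two cliques to block long induced paths is the approach of [7]. Our rank function is a form of Gyárfás' path argument [5]. Branching along connecting paths is in the spirit of the splitter game [4].

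### Conventions

We write $x\sim y$ for adjacency, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A vertex set is *connected* if it induces a connected graph. Two disjoint sets are *anticomplete* if no edge joins them. The length of a path is its number of edges. A path *through* $K$ has all its inner vertices in $K$.

A red–blue colouring is *valid* if each vertex has at most one neighbour of the opposite colour. A connected graph has a matching cut if and only if it has a valid colouring using both colours. In a valid colouring, every triangle and every $K_{2,3}$ subgraph is monochromatic.

## 2. Hardness

Membership in NP is clear. We reduce from 3-SAT, with three distinct variables per clause and at least one clause.

### 2.1 Linear forests

**Proposition 3.** Matching Cut is NP-complete on $(3P_4,\,P_4+P_9)$-free graphs and on $(P_{13},\,2P_7)$-free graphs.

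*Proof.* We build two graphs $G_1$ and $G_2$. Each has two anticomplete cliques $R$ and $B$, whose vertices are introduced below. Each also has a clique $K_\ell$ for every literal $\ell$. The clique $K_\ell$ has at least three vertices, and enough to supply the fresh vertices requested.

* For each variable $x$, add $r_x$ to $R$ and $b_x$ to $B$. Choose a fresh vertex of $K_x$ and a fresh vertex of $K_{\neg x}$, and join each of them to both $r_x$ and $b_x$.
* For each clause $\ell_1\vee\ell_2\vee\ell_3$, add $r_1,r_2,r_3$ to $R$ and $b$ to $B$. Add vertices $v,a_1,a_2,a_3$ and edges $vb$, $va_i$, $a_ir_i$ for $i=1,2,3$. Join $r_1$, $r_2$, $b$ to fresh vertices of $K_{\ell_1}$, $K_{\ell_2}$, $K_{\neg\ell_3}$, respectively. Finally, add a vertex $d$ adjacent to $a_3$ and $b$. In $G_1$ the vertex $d$ belongs to the clique $B$. In $G_2$ it has no further neighbours.

*A matching cut gives a satisfying assignment.* In a valid colouring, $R$, $B$ and all $K_\ell$ are monochromatic. Suppose that $R$ and $B$ are both red. Each $K_\ell$ has a vertex with two neighbours in $R\cup B$, so it is red. If some $v$ were blue, then $a_3$ and hence $d$ would be blue, giving $b$ two blue neighbours. So $v$ is red, and then so are $a_1,a_2,a_3,d$. Thus only one colour is used.

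Hence, if both colours are used, we may assume that $R$ is red and $B$ is blue. The vertices $r_x,b_x$ force $K_x$ and $K_{\neg x}$ to have different colours. Declare $\ell$ true when $K_\ell$ is red. In a false clause, each of $r_1,r_2,b$ has a neighbour of the opposite colour in a literal clique. Then $a_1,a_2$ are red and $v$ is blue, which is not valid.

*A satisfying assignment gives a matching cut.* Colour $R$ and the cliques of true literals red. Colour $B$, the cliques of false literals and all vertices $d$ blue. In a clause with $\ell_3$ true, colour $v,a_1,a_2,a_3$ red. Otherwise choose $i\in\{1,2\}$ with $\ell_i$ true, colour $v,a_i,a_3$ blue, and colour $a_{3-i}$ red. This colouring is valid.

*Induced paths.* An induced path meets each of $R,B$ in at most two vertices, which are consecutive. Its other vertices form *segments*, each inside a component of $G_i-(R\cup B)$. Two anticomplete paths cannot meet the same clique.

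In $G_1$ these components are cliques and claws, so segments have at most three vertices. Every induced $P_4$ therefore meets $R\cup B$, and $G_1$ is $3P_4$-free. A path missing $R$ or $B$ has at most $3+2+3=8$ vertices, so $G_1$ is $(P_4+P_9)$-free.

In $G_2$, segments have at most four vertices. A segment next to a vertex of $B$ on the path has at most two. This is clear for literal cliques. In a clause component, such a segment starts at $v$ or $d$, avoids the other one, and so continues in the independent set $\{a_1,a_2,a_3\}$.

Thus an induced path of $G_2$ missing $R$ has at most six vertices, and $G_2$ is $2P_7$-free. One missing $B$ has at most ten vertices. One meeting both has at most $4+2+2+2+2=12$. So $G_2$ is $P_{13}$-free. ∎

This proves the hardness part of Theorem 1. Indeed, suppose that a linear forest $H$ contains none of $3P_4$, $P_4+P_9$, $P_{13}$, $2P_7$. Then at most two of its components have more than three vertices. If there is one, it has at most 12 vertices. If there are two, the smaller has at most 6 and the larger at most 8.

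### 2.2 Proof of Theorem 2

A *block* is a complete bipartite graph with an upper and a lower side. Both sides have at least three vertices and are large enough for what follows. Take a block $F_\ell$ for each literal, a block $F_c$ for each clause, and one more block $M$.

Give every upper vertex exactly one neighbour in a new independent set $L$. These neighbours are distinct, with one exception for each variable $x$: one upper vertex of $F_x$ and one of $F_{\neg x}$ share their neighbour. Add two vertices $u,u'$ adjacent to all of $L$.

A *gate* $(F;F',F'')$ consists of two edges, joining one lower vertex of $F$ to an upper vertex of $F'$ and an upper vertex of $F''$. Add the following vertex-disjoint gates:

* $(M;F_x,F_{\neg x})$ for every variable $x$;
* $(F_c;F_{\ell_1},F_{\ell_2})$ and $(M;F_c,F_{\ell_3})$ for every clause $c=\ell_1\vee\ell_2\vee\ell_3$.

The graph is bipartite, with one class consisting of $u,u'$ and the upper vertices. Every vertex is within distance 3 of $u$.

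In a valid colouring each block is monochromatic. So is $L\cup\{u,u'\}$, which we may assume is red. Every upper vertex then has a red neighbour in $L$. It follows that a colouring of this form is valid if and only if

1. $F_x$ and $F_{\neg x}$ are never both blue, and
2. for each gate $(F;F',F'')$, the block $F$ is blue exactly when at least one of $F',F''$ is blue.

If blue is used at all, condition 2 makes $M$ blue. The literals with blue blocks then form a satisfying assignment. Conversely, a satisfying assignment gives a colouring satisfying both conditions with $M$ blue. ∎

## 3. Instances and a 2-SAT test

From now on fix $s$ and $H\in\{sP_3+P_{12},\ sP_3+P_6+P_8\}$. Let $G$ be a connected $H$-free graph on $n$ vertices. Then $G$ is $P_t$-free for $t=4s+15$, so shortest paths in induced subgraphs have fewer than $t$ vertices. "Bounded" means bounded in terms of $s$.

An *instance* is a triple $I=(R,B,Z)$ of disjoint vertex sets such that $R$ and $B$ are nonempty and connected, and $N(Z)\subseteq R\cup B$. We use the following terms.

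* Vertices of $R$ are red, those of $B$ are blue, and those of $Z$ are uncoloured.
* A *solution* is a valid colouring of $G[R\cup B\cup Z]$ extending these colours.
* A *piece* is the vertex set of a component of $G[Z]$.
* The *ports* of a piece $C$ are the vertices of $N(C)$. The ports of $I$ are those of $N(Z)$.
* $D(I)=Z\cup N(Z)$.

The graph $G$ has a matching cut if and only if $(\{r\},\{b\},V(G)\setminus\{r,b\})$ has a solution for some $r\ne b$. We try all pairs. So fix the *roots* $r,b$; all instances below have $r\in R$ and $b\in B$.

To *solve* an instance means to return a solution, to report correctly that none exists, or to stop the entire computation with a matching cut of $G$.

### 3.1 Three operations

**Reducing.** An instance is *reduced* if the following hold.

* **(R1)** The colouring of $G[R\cup B]$ is valid, and no port has a coloured neighbour of the opposite colour.
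* **(R2)** Each uncoloured vertex has at most one neighbour in $R$ and at most one in $B$.
* **(R3)** No edge between $Z$ and $R\cup B$ lies in a triangle or a $K_{2,3}$ subgraph of $G[R\cup B\cup Z]$.
* **(R4)** Every piece has ports of both colours.
* **(R5)** For every piece, some two edges leaving it share an end.

If the colouring of $G[R\cup B]$ is invalid, there is no solution. Any other violation of (R1)–(R3) forces an uncoloured vertex to take the colour of a coloured neighbour, and we colour it accordingly. A piece violating (R4) can safely be given the colour of its ports. A piece violating (R5) gives a matching cut of $G$, and we stop. These steps keep $R$ and $B$ connected. So in polynomial time we either solve an instance or replace it by an equivalent reduced one.

**Splitting.** Let $I$ be reduced. For each component $D'$ of $G[D(I)]$, the triple $I'=(R,B,Z\cap D')$ is a reduced instance with $D(I')=D'$. We call these the *parts* of $I$. Different parts share no ports, so $I$ has a solution if and only if every part has one.

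**Branching.** The third operation is given by the following lemma.

**Lemma 4.** Given an instance $I=(R,B,Z)$ and a set $X\subseteq V(G)$ of bounded size, we can list in polynomial time instances $I'$, each obtained by colouring some vertices of $Z$, such that:

* $X\cap D(I')=\emptyset$ for each $I'$;
* $I$ has a solution if and only if some $I'$ has one.

*Proof.* We may assume $X\subseteq R\cup B\cup Z$, and we work in the graph induced by this union. Consider a solution with the fewest bichromatic edges. Its red class is connected. Otherwise a red component not containing $R$ lies in $Z$ and has a blue neighbour, and recolouring it blue gives a solution with fewer bichromatic edges. Likewise the blue class is connected.

Guess the colour of each vertex of $X$, and its neighbour of the opposite colour if it has one. For each of these at most $2|X|$ vertices, guess a monochromatic path with fewer than $t$ vertices to $R$ or $B$. Give all other neighbours of each $x\in X$ the colour of $x$. Discard inconsistent guesses.

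There are polynomially many guesses. Each remaining one gives an instance $I'$ with $X\cap D(I')=\emptyset$, and one of them agrees with the chosen solution. Conversely, a solution of any $I'$ is a solution of $I$. ∎

### 3.2 Rank

A *stem* of a nonempty connected set $C\subsetneq V(G)$ is an induced path $v_1\dots v_k$ in $G-C$ in which $v_k$, and no other vertex, has a neighbour in $C$. The *rank* of $C$ is the largest such $k$. It lies between $1$ and $t-1$.

Let $C'\subseteq C$ be nonempty and connected. A longest stem of $C$ extends to a stem of $C'$: follow a shortest path through $C$ from $v_k$ to $C'$, and omit its last vertex. Hence

$$\operatorname{rank}(C')\ge\operatorname{rank}(C),\quad\text{strictly if } v_k \text{ has no neighbour in } C'. \tag{1}$$

By downward induction on $k$, we construct a polynomial-time algorithm $\mathcal A_k$ that solves every instance whose pieces all have rank at least $k$. For $k=t$ there are no pieces and the task is trivial. The algorithm $\mathcal A_1$ proves Theorem 1.

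From now on assume that $\mathcal A_{k+1}$ is available and that all pieces have rank at least $k$. By (1), our three operations preserve this property.

### 3.3 The test

Let $C$ be a piece of a reduced instance. A *$C$-colouring* is a solution of $(R,B,C)$. It *uses* a port $p$ if it gives some neighbour of $p$ in $C$ the colour opposite to that of $p$. By (R1), a solution of the instance is exactly a choice of one $C$-colouring per piece such that no port is used by two pieces.

An *obstruction* consists of a piece $C$, two distinct ports $p_1,p_2$ of $C$ of the same colour, and three $C$-colourings $\varphi_1,\varphi_2,\varphi_3$, such that:

* each of $p_1,p_2$ has a neighbour in $Z\setminus C$;
* $\varphi_1$ uses $p_1$ but not $p_2$;
* $\varphi_2$ uses $p_2$ but not $p_1$;
* $\varphi_3$ uses neither.

**Lemma 5.** In polynomial time we can either solve a reduced instance or find an obstruction in it.

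*Proof.* Call a set $F$ of ports of $C$ *free* (for $C$) if some $C$-colouring uses no port of $F$. We can test this, and find such a colouring, in polynomial time. In $(R,B,C)$, give the neighbours in $C$ of each $p\in F$ the colour of $p$; a conflict means that $F$ is not free. Find a longest stem of $C$ by brute force and branch on its last vertex. By (1), the algorithm $\mathcal A_{k+1}$ applies to all resulting instances.

Form a 2-SAT formula with a variable $x_{C,p}$ for each piece $C$ and each port $p$ of $C$, meaning "$C$ may use $p$". Its clauses are:

* $\neg x_{C,p}\vee\neg x_{C',p}$, whenever $p$ is a port of distinct pieces $C,C'$;
* $x_{C,p}$, whenever $p$ is a port of $C$ only;
* $\bigvee_{p\in F}x_{C,p}$, whenever $F$ is not free for $C$ and $|F|\le2$. This includes the empty clause if $F=\emptyset$.

A solution of the instance yields a satisfying assignment. So if the formula is unsatisfiable, we report that there is no solution. Otherwise take a satisfying assignment and let $F_C=\{p: x_{C,p}\text{ is false}\}$. If every $F_C$ is free, the corresponding colourings combine into a solution.

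If some $F_C$ is not free, shrink it greedily to a minimal non-free set $F$. The clauses ensure that $|F|\ge3$ and that each port in $F$ has a neighbour in $Z\setminus C$. Choose distinct $p_1,p_2,p_3\in F$ with $p_1,p_2$ of the same colour. Let $\varphi_i$ be a $C$-colouring using no port of $F\setminus\{p_i\}$. It must use $p_i$, so we have an obstruction. ∎

## 4. Induced paths near an obstruction

Fix an obstruction in a reduced instance $I$. In this section we assume, by symmetry, that $p_1,p_2$ are red. For $i=1,2$, let $u_i\in C$ be the neighbour of $p_i$ that is blue in $\varphi_i$, and let $y_i\in Z\setminus C$ be a neighbour of $p_i$.

We use (R1)–(R3) and the following facts throughout.

* **(F1)** In $\varphi_i$ ($i=1,2$), the vertex $u_i$ and all its neighbours in $C$ are blue, while all neighbours of $p_{3-i}$ in $C$ are red. So every path from $p_{3-i}$ to $u_i$ through $C$ has length at least 3. In particular, $u_1,u_2$ are distinct and nonadjacent.
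* **(F2)** In $\varphi_3$, all neighbours of $p_1$ and $p_2$ in $C$ are red. So no blue port has common neighbours in $C$ with both $p_1$ and $p_2$.
* **(F3)** An edge that is bichromatic in some $\varphi_i$ lies in no triangle. A vertex of $C$ adjacent to ports of both colours has, in every $\varphi_i$, the same colour as all its neighbours in $C$.

**Lemma 6.** The graph $G[C\cup\{p_1,p_2,y_1,y_2\}]$ contains an induced $P_6$.

*Proof.* Suppose not. A shortest path from $p_1$ to $u_2$ through $C$ stays induced when $y_1$ is prepended. By (F1) it therefore has length exactly 3, say $p_1zwu_2$. Since $y_1p_1zwu_2p_2$ is not an induced path, $p_1\sim p_2$.

In $\varphi_2$, the vertex $z$ is red and $w,u_2$ are blue. Any $m\in C\setminus\{z,w,u_2\}$ adjacent to $w$ or $u_2$ is then blue, and is adjacent to none of $z,p_1,p_2$. If $m\sim w$, the path $y_2p_2p_1zwm$ is induced. Otherwise $y_1p_1zwu_2m$ is induced. So no such $m$ exists: in $G[C]$, the neighbours of $w$ are $z,u_2$, and the only neighbour of $u_2$ is $w$.

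Symmetrically, $u_1$ has a unique neighbour $w'$ in $C$, and $w'$ is adjacent to neither $p_1$ nor $p_2$. If $w\ne w'$, then $w'u_1p_1p_2u_2w$ is an induced $P_6$.

So $w=w'$, $z=u_1$ and $C=\{u_1,w,u_2\}$. By (F3), neither $u_1$ nor $u_2$ is adjacent to a blue port. By $\varphi_2$, the vertex $w$ is adjacent to no red port. Thus the edges leaving $C$ form a matching, contradicting (R5). ∎

**The witness.** Choose two edges leaving $C$ that share an end, a blue port of $C$, and a $P_6$ as in Lemma 6. Let $A_0$ consist of $p_1$, $p_2$, the chosen blue port, and the ports on the two chosen edges. Let $W_0\subseteq C$ be a connected set containing

* $u_1$, $u_2$ and a neighbour of the chosen blue port, and
* all vertices of $C$ on the two chosen edges or on the chosen $P_6$.

By joining these vertices with shortest paths in $C$, we can take $W_0$ of bounded size. The *witness* is $U=W_0\cup A_0\cup\{y_1,y_2\}$. It is a connected subset of $D(I)$ of bounded size, it contains an induced $P_6$, and it can be computed in polynomial time.

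Now let $W$ be any connected set with $W_0\subseteq W\subseteq C$. Let $A$ be any set with $A_0\subseteq A\subseteq N(W)\cap(R\cup B)$, and put $J=W\cup A$. Let $T\subseteq A$ contain vertices of both colours. We call its members *terminals*.

* A *tail* at $p\in T$ is an induced path in $G[J]$ that starts at $p$ and contains no other terminal. Let $\tau(p)$ be the maximum length of a tail at $p$.
* A *bridge* between terminals $p,q$ of opposite colours is an induced $p$–$q$ path through $J\setminus T$. Let $\mu(p,q)$ be the maximum number of inner vertices of such a bridge.

The set $J\setminus T$ is connected. By (R1) and (R3),
$$\tau(p)\ge2,\qquad 1\le\mu(p,q)\le\min\{\tau(p),\tau(q)\}. \tag{2}$$

**Lemma 7.** For every such $W,A,T$, there are terminals $p,q$ of opposite colours with
$$\tau(p)+\mu(p,q)+\tau(q)\ge8.$$

*Proof.* We use the following observation.

> **(∗)** Let $K$ be connected, and let $x\notin K$ have a neighbour in $K$. Suppose there is no induced path $xabc$ with $a,b,c\in K$. Then every vertex of $K\setminus N(x)$ has a neighbour in $K\cap N(x)$, and every edge within $K\setminus N(x)$ lies in a triangle.

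The first assertion follows by taking shortest paths. For the second, a common neighbour in $K$ of $x$ and one end of the edge must be adjacent to the other end.

Suppose that the sum in the lemma is always at most 7. By (2), $\mu$ is then always at most 2. Fix a blue terminal $q$. By (F2) and symmetry, assume that $p_1$ and $q$ have no common neighbour in $J$.

**Case 1: $\tau(q)=2$.** We first show:

$$\text{if a red } p\in A \text{ has a neighbour } y\in W\setminus N(q), \text{ then } p\in T \text{ and } \tau(p)\le3. \tag{3}$$

The edge $py$ is in no triangle, so (∗) with $x=q$ and $K=J\setminus T$ gives $p\in T$. By (∗) with $K=W$, the vertex $y$ has a neighbour $y'\in W\cap N(q)$. Then $pyy'q$ is a bridge. Hence $\mu(p,q)\ge2$ and $\tau(p)\le3$, proving (3).

Statement (3) applies to $p_1$. By (F1), a shortest path from $p_1$ to $u_2$ through $W$ thus has the form $p_1zwu_2$. In $\varphi_2$, the vertex $z$ is red and $w$ is blue, so $zw$ is in no triangle. Since $z\not\sim q$, (∗) gives $w\sim q$. Hence $u_2\not\sim q$, and (3) also applies to $p_2$. In $\varphi_3$, both $z$ and $u_2$ are red, so $w$ is red.

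We claim that $w$ is adjacent to every other vertex of $W$. Otherwise there is an induced path $wmw'$ in $W$. Since $m\not\sim q$ and $\tau(q)=2$, we have $w'\sim q$. In $\varphi_3$ the only red neighbour of $q$ is $w$. So $w'$ is blue in $\varphi_3$, and is adjacent to neither $p_1$ nor $p_2$. By (R3), $m$ is the only common neighbour of $w$ and $w'$ in $W$.

* If $m=z$, then $p_2u_2wzw'$ is a tail of length 4.
* If $m\ne z$, then $m$ is blue in $\varphi_2$ and is adjacent to neither $p_1$ nor $z$. So $p_1zwmw'$ is a tail of length 4.

Both contradict (3), and the claim follows.

Consequently $z$ is the only vertex of $W$ that is red in $\varphi_2$. Hence $z$ is the only neighbour of $p_1$ in $W$. Every other red port in $A$ has only blue neighbours in $W$ under $\varphi_2$, so it has exactly one neighbour in $W$. In $\varphi_3$, the red vertex $w$ has the blue neighbour $q$, so all of $W$ is red. Thus each blue port in $A$ also has exactly one neighbour in $W$.

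The two chosen edges of the witness therefore share an end $x\in W$, which is adjacent to a red port and to a blue port $q'\in A$. By (F3), $x\notin\{z,w\}$ and $x\not\sim z$. So $p_1zwxq'$ is an induced path. It is either a tail of length 4 at $p_1$ or a bridge with three inner vertices. Both are impossible.

**Case 2: $\tau(q)\ge3$.** If $p_1\in T$, then $\tau(p_1)\ge3$ by (F1) and $\mu(p_1,q)\ge2$, a contradiction. So $p_1\notin T$. Let $p=p_2$ if $p_2\in T$, and otherwise let $p$ be any red terminal.

**Case 2a: $\tau(p)\ge3$.** Then $\tau(p)=\tau(q)=3$ and $\mu(p,q)=1$. Let $M\subseteq W$ be the nonempty set of common neighbours of $p$ and $q$ in $J$.

We claim that if $p_i\notin T$, then $u_i$ has a neighbour in $M$. By (R2), $p_i$ has no neighbour in $M$. Let $K$ be the component of $G[J\setminus(T\cup M)]$ containing the edge $p_iu_i$. Since $\mu(p,q)=1$, one of $p,q$ has no neighbour in $K$. Since $J\setminus T$ is connected, some $x\in M$ has a neighbour in $K$. If $x\not\sim u_i$, then (∗) gives an induced path $xabc$ with $a,b,c\in K$. Prepending $p$ or $q$ gives a tail of length 4, a contradiction. This proves the claim.

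So $u_1$ has a neighbour $x_1\in M$. By (F3), $x_1$ is blue in $\varphi_1$ and red in $\varphi_2$ and $\varphi_3$. Thus $\varphi_1$ uses $p$, so $p\ne p_2$ and $p_2\notin T$. Then $u_2$ has a neighbour $x_2\in M$, which is blue in $\varphi_2$ and red in $\varphi_3$. Now $x_1\ne x_2$, and both are red neighbours of $q$ in $\varphi_3$. This is a contradiction.

**Case 2b: $\tau(p)=2$.** By (F1), $p\ne p_2$, so $p_1,p_2\notin T$. For $i=1,2$, applying (∗) with $x=p$ and $K=J\setminus T$ to the edge $p_iu_i$ gives $p\sim p_i$.

Let $y\in W$ be a neighbour of $p_i$. Each neighbour $y'\in W$ of $y$ is adjacent to $p$, as otherwise $pp_iyy'$ is a tail of length 3. Two such neighbours $y',y''$ would give a $K_{2,3}$ with sides $\{p,y\}$ and $\{p_i,y',y''\}$. So every neighbour of $p_i$ in $W$ has degree one in $G[W]$.

Let $x_i$ be the neighbour of $u_i$ in $W$, so that $x_i\sim p$. Both $x_i$ and $u_i$ are adjacent to red ports, so they have the same colour in every $C$-colouring. Hence $x_1\ne x_2$, and the two sets $\{x_i\}\cup(N(p_i)\cap W)$ are disjoint and are red in $\varphi_3$. Choose $i$ such that $q$ has no neighbour in the $i$-th set.

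Let $\Pi$ be a shortest path from $q$ to $x_i$ through $W$. It has length at least 2. It contains no neighbour of $p_i$, because its second vertex is adjacent to $q$ and its later inner vertices have degree at least two in $G[W]$. So $\Pi$ followed by $u_i,p_i$ is a tail at $q$.

* If $\Pi$ has length at least 3, then $\tau(q)\ge5$.
* If $\Pi=qax_i$, then $\tau(q)\ge4$, and the bridge $qax_ip$ gives $\mu(p,q)\ge2$.

In both cases the sum is at least 8, a contradiction. ∎

## 5. The algorithm

The algorithm $\mathcal A_k$ reduces and splits its input. For each part $I$ it calls $\mathrm{Search}(I,e,\emptyset)$, with an arbitrary $e\in D(I)$.

**Procedure $\mathrm{Search}(I,e,Y)$.** Here $I=(R,B,Z)$ is reduced, $D=D(I)$ is connected, $e\in D$, and $Y$ is a vertex set of bounded size.

1. Apply Lemma 5. If it solves $I$, return. Otherwise compute the witness $U$ of the obstruction found.
2. Let $X'$ be the union of $U$ and a shortest path from $e$ to $U$ in $G[D]$. Let $Q^{\rm red}$ be a shortest path from $r$ to $U\cap R$ in $G[R]$. Define $Q^{\rm blue}$ likewise from $b$, and put $Q=Q^{\rm red}\cup Q^{\rm blue}$.
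3. Branch on $X'\cup Q\cup Y$ using Lemma 4. Reduce and split each resulting instance, discarding those found to have no solution.
4. For each resulting part $I^*$, take a shortest path in $G[D]$ from $X'$ to $D(I^*)$, and let $e^*$ be its last vertex. Let $X$ consist of $X'$ and the vertices of this path other than $e^*$. Put $Y^*=N(X\cap Z)\cap(R\cup B)$. Call $\mathrm{Search}(I^*,e^*,Y^*)$.
5. If in some branch all parts have solutions, combine them and return the result. Otherwise report that there is no solution.

In Step 4 we have $D(I^*)\subseteq D$, and $X$ is a connected subset of $D\setminus D(I^*)$ with a vertex adjacent to $e^*$. The sizes of $X$ and $Q$ are bounded independently of $Y$ and of the recursion depth. By (R2), $|Y^*|\le2|X|$.

Correctness follows from Section 3. Each call does polynomial work and makes polynomially many recursive calls. So the next proposition completes the construction of $\mathcal A_k$, and with it the proof of Theorem 1.

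**Proposition 8.** The recursion depth of Search is bounded.

## 6. Proof of Proposition 8

Suppose that there is a chain of $N+1$ nested calls, with $N$ sufficiently large in terms of $s$. We will find an induced copy of $H$.

Let $I_j=(R_j,B_j,Z_j)$ be the instance of call $j$, and put $D_j=D(I_j)$. For $j\le N$, let $U_j,Q_j,X_j$ be the sets that call $j$ uses in making call $j+1$. The sets $R_j,B_j$ increase with $j$, and the sets $D_j$ decrease. By construction:

* **(C1)** $X_j\subseteq D_j$ and $(X_j\cup Q_j)\cap D_{j+1}=\emptyset$. The sets $X_j$ are connected and pairwise disjoint, and consecutive ones are joined by an edge.
* **(C2)** For $j<N$, no vertex of $R_j\cup B_j$ with a neighbour in $X_j\cap Z_j$ belongs to $D_{j+2}$.

### 6.1 A common port

Define a graph $\Gamma$ on $\{1,\dots,N\}$ by joining $i$ and $j$ when $G$ has an edge between $X_i$ and $X_j$. It is $P_t$-free, because an induced path in $\Gamma$ yields one at least as long in $G$.

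Every $j$ can be reached from $N$ by a decreasing path in $\Gamma$, and a shortest such path is induced. So if every index had at most $d$ smaller neighbours, then $N\le1+d+\dots+d^{t-2}$.

As $N$ is large, some index $l$ has many smaller neighbours. Since $|X_l|$ is bounded, some vertex $c\in X_l$ has a neighbour in $X_j$ for many indices $j<l$. Keep these indices, except the smallest and the largest.

For each kept $j$ we have $c\in D_{j+2}\subseteq D_j$. The discarded smallest index gives $c$ a neighbour outside $D_j$, so $c\notin Z_j$. Thus $c$ is a port of $I_j$. Put
$$S_j=X_j\cup Q_j\cup\{c\}.$$
We regard the vertices of $S_j$ as red, blue or uncoloured according to $I_j$. By (C2) and (R1):

* **(C3)** The vertex $c$ has a neighbour in $X_j$, and all its neighbours in $S_j$ have the colour of $c$.

### 6.2 A homogeneous subsequence

The sets $S_j$ have bounded size. Enumerate each of them, and write $y_j$ for the vertex of $S_j$ in *position* $y$. By the pigeonhole principle and Ramsey's theorem, we can select $s+8$ kept indices, renamed $1,\dots,s+8$ in order, with the following two properties.

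* The position-preserving bijections between the graphs $G[S_j]$ are isomorphisms. They preserve colours, the vertices $r,b,c$, and the sets $W_0,U,X,Q^{\rm red},Q^{\rm blue}$.
* For all positions $y,y'$, the truth values of $y_i=y'_j$ and of $y_i\sim y'_j$ are the same for all $i<j$.

We write $S,X,U,\dots$ for the common pattern and use subscripts for its copies.

Call a position $y$ *constant* if $y_j$ does not depend on $j$. If $y_i=y'_j$ with $i<j$, then $y_1=y'_3=y_2$, so $y$ is constant and $y'=y$. Hence each vertex lies in all of the $S_j$ or in at most one, and its colour (or lack of one) is unambiguous. Positions in $X$ are nonconstant by (C1).

**Claim 1.** An uncoloured vertex $w_i$ has no neighbour in $S_j$ for $j\ne i$.

*Proof.* For $j<i$ this follows from (C1) and (C3). Suppose that $w_i\sim y_j$ for some, and hence all, $i<j$. By the first case, $y$ is not constant. So $y_3,y_4,y_5$ are distinct common neighbours of $w_1$ and $w_2$. As $w_1\notin D_2$, none of them lies in $Z_2$. Then $w_2$ has three coloured neighbours in $I_2$, contradicting (R2). ∎

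**Claim 2.** If $y$ is nonconstant and $y,y'$ have opposite colours, then $y_i\not\sim y'_j$ for $i\ne j$.

*Proof.* Otherwise $y'_3$ is adjacent to $y_1,y_2$, or $y'_1$ is adjacent to $y_2,y_3$. Either contradicts (R1) for $I_3$. ∎

Let $W$ be the component of the uncoloured part of $S$ that contains $W_0$. Let $A$ be the set of coloured vertices of $S$ with a neighbour in $W$, and put $J=W\cup A$. Lemma 7 applies to $W$ and $A$. By Claim 1, all positions in $J$ are nonconstant.

By (F1), each $W_j$ contains an induced $P_3$. By Claim 1, the sets $W_9,\dots,W_{s+8}$ therefore supply an induced $sP_3$ anticomplete to $S_1\cup\dots\cup S_8$. It remains to prove that

$$G[S_1\cup\dots\cup S_8]\text{ contains an induced }P_{12}\text{ and an induced }P_6+P_8. \tag{4}$$

### 6.3 Connectors and links

Call a nonconstant position $a$ *exposed* if $a_j\sim c$, or if $a_i\sim y_j$ for some nonconstant $y$ and some $i\ne j$. Call all other nonconstant positions *hidden*. By Claim 1 and (C3), uncoloured positions are hidden.

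Assign to each exposed position $a$ a *connector* $g$, adjacent to $a_3,a_4,a_5,a_6$, by the first rule that applies:

* If $a_j\sim c$, take $g=c$.
* If $a_i\sim y_j$ for all $i<j$, with $y$ nonconstant, take $g=y_7$ if $a$ is red and $g=y_8$ if $a$ is blue.
* If $a_i\sim y_j$ for all $i>j$, with $y$ nonconstant, take $g=y_1$ if $a$ is red and $g=y_2$ if $a$ is blue.

By (C3) and Claims 1 and 2, $g$ has the colour of $a$. The definitions give:

* **(C4)** For $3\le i\le6$, a hidden vertex of $S_i$ is adjacent to no connector and to no nonconstant vertex of any other $S_j$.

Let $\Omega$ consist of $S_3\cup\dots\cup S_6$ and all connectors. Call a vertex *safe* if it is a connector, or a coloured vertex of $X_j\cup A_j$ with $3\le j\le6$.

* **(C5)** A safe vertex has no neighbour of the opposite colour in $\Omega$.

For $c$, this follows from (C3). For the other connectors it follows from Claim 2, since red and blue connectors come from different copies. A coloured vertex of $X_j\cup A_j$ is a nonconstant port of $I_j$, so (R1) and Claim 2 apply to it.

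Given a terminal set $T\subseteq A$, a *link* for $p\in T$ is a connected set $\Lambda\subseteq\Omega$ such that:

* all vertices of $\Lambda$ have the colour of $p$;
* each of $p_3,\dots,p_6$ has a neighbour in $\Lambda$;
* for $3\le j\le6$, the set $\Lambda$ is disjoint from $J_j$ and anticomplete to $J_j\setminus T_j$.

A link is *safe* if all its vertices are safe.

**Claim 3.** Suppose that $T\subseteq A$ contains vertices of both colours and all exposed positions of $A$. Suppose also that every terminal has a link, and that for one of the two colours all these links are safe. Then (4) holds.

*Proof.* Take $p,q$ from Lemma 7, with links $\Lambda_p,\Lambda_q$. By (C5), the sets $\Lambda_p\cup\{p_3,\dots,p_6\}$ and $\Lambda_q\cup\{q_3,\dots,q_6\}$ are anticomplete. All nonterminal positions of $J$ are hidden. Concatenate:

1. a longest tail at $p_3$ in $J_3$, reversed;
2. a shortest path from $p_3$ to $p_4$ through $\Lambda_p$, possibly a single edge;
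3. a longest bridge from $p_4$ to $q_4$ in $J_4$;
4. a shortest path from $q_4$ to $q_5$ through $\Lambda_q$;
5. a longest tail at $q_5$ in $J_5$.

By (C4) and the definition of a link, this path is induced. It has at least $\tau(p)+2+\mu(p,q)+2+\tau(q)\ge12$ vertices.

Next, join longest tails at $p_3$ and $p_4$ by a shortest path through $\Lambda_p$. Join longest tails at $q_5$ and $q_6$ by a shortest path through $\Lambda_q$. This gives two anticomplete induced paths with at least $2\tau(p)+2$ and $2\tau(q)+2$ vertices. By (2) and Lemma 7, both $\tau(p)$ and $\tau(q)$ are at least 2, and one is at least 3. So we obtain an induced $P_6+P_8$. ∎

**Claim 4.** Suppose that $A$ has no exposed position of colour $\gamma$. Then there are a nonempty set $T_\gamma\subseteq A$ of colour $\gamma$ and a set $\Lambda_\gamma$ that is a link for every member of $T_\gamma$, whenever $T\supseteq T_\gamma$.

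*Proof.* The path $Q^\gamma$ starts at a root, which is constant and so not in $A$. It ends in $A$. Let $L$ be its initial segment before its first vertex in $A$. Let $T_\gamma$ be the set of vertices of $A$ with a neighbour in $L$. This set is nonempty, and it has colour $\gamma$ by (R1). The set $L$ is anticomplete to $W$, because it avoids $A$.

Put $\Lambda_\gamma=L_3\cup\dots\cup L_6$. It is connected, as each $L_j$ contains the root, and it is disjoint from $J_3,\dots,J_6$.

Suppose that a vertex of $J_j$ outside the copy of $T_\gamma$ has a neighbour in $\Lambda_\gamma$. That neighbour is not in $L_j$, so it is a nonconstant vertex of another copy. The vertex of $J_j$ is then exposed, and it has colour $\gamma$ by Claims 1 and 2. This contradicts the hypothesis. ∎

### 6.4 Proof of (4)

**Case A: some position of $A$ is exposed.** Make every exposed position of $A$ a terminal, with its connector as a one-vertex link. This is a safe link by (C4). If some colour $\gamma$ has no exposed position in $A$, add the terminals $T_\gamma$ from Claim 4. Now Claim 3 gives (4).

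**Case B: all positions of $A$ are hidden.** Then all positions of $J$ and $U$ are hidden. The set $X\cup A$ is connected, contains $J$, and contains an exposed position by (C3). Let $v^0v^1\dots v^h$ be a shortest path in $G[X\cup A]$ from $J$ to an exposed position.

Then $h\ge1$, the vertices $v^1,\dots,v^h$ lie in $X\setminus J$, and among them only $v^1$ has neighbours in $J$. By the definition of $J$, the vertex $v^1$ has no neighbour in $W$, so $v^0\in A$. The positions $v^0,\dots,v^{h-1}$ are hidden. Let $g$ be the connector of $v^h$.

We use the following *doubling* construction. Suppose that an induced path in $S$ consists of $v^h$ followed by $\ell$ hidden vertices. Take its copies in $S_3$ and $S_4$. Join $v^h_3$ to $v^h_4$ directly if they are adjacent, and through $g$ otherwise. By (C4), this gives an induced path with at least $2\ell+2$ vertices that is anticomplete to $U_5$.

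By (R3) there is an induced path $v^0zz'$ with $z,z'\in W$. Doubling $v^h\dots v^1v^0zz'$ gives an induced path with at least $2h+6\ge8$ vertices. Together with the $P_6$ in $U_5$, this yields an induced $P_6+P_8$.

If $h\ge3$, the same path contains an induced $P_{12}$. So assume $h\le2$.

*Suppose that $v^1$ is coloured.* The exposed position $v^h$ is also coloured. By (R1), the vertices $v^1$, $v^h$ and all neighbours of $v^1$ in $A$ have the same colour. Make these neighbours terminals. By (C4), the connector $g$ together with the copies of $v^1,\dots,v^h$ in $S_3,\dots,S_6$ is a safe link for each of them. Take the terminals of the other colour from Claim 4. Claim 3 now gives (4).

*Suppose that $v^1$ is uncoloured.* Then $h=2$. By (R2), the only coloured neighbours of $v^1$ are $v^0$ and $v^2$. So $v^0$ is its only neighbour in $J$.

If $G[J]$ has an induced four-vertex path starting at $v^0$, prepend $v^2v^1$ and double it with $\ell=5$. This gives an induced $P_{12}$.

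Otherwise let $\gamma$ be the colour opposite to that of $v^0$, and put $T=\{v^0\}\cup T_\gamma$. Then $\tau(v^0)\le2$, and $\mu(v^0,q)\le1$ for all $q\in T_\gamma$. By Lemma 7, some $q\in T_\gamma$ has $\tau(q)\ge5$. Join longest tails at $q_3$ and $q_4$ by a shortest path through $\Lambda_\gamma$. By (C4) and Claim 4, the result is an induced path with at least 12 vertices.

This proves (4). Hence $G$ contains an induced copy of $H$, a contradiction. Proposition 8 and Theorem 1 follow. ∎

## 7. What remains

By the hardness results collected in [3], Matching Cut is NP-complete on $H$-free graphs unless every component of $H$ is a path or a subdivided claw. After Theorem 1, every unresolved graph $H$ therefore has at least one component that is a subdivided claw (possibly the claw itself).

## References

1. V. Chvátal. Recognizing decomposable graphs. *J. Graph Theory* 8 (1984), 51–53.
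2. C. Feghali. A note on Matching-Cut in $P_t$-free graphs. *Inform. Process. Lett.* 179 (2023), 106294.
3. C. Feghali, F. Lucke, D. Paulusma, B. Ries. Matching cuts in graphs of high girth and $H$-free graphs. *Algorithmica* 87 (2025), 1199–1221.
4. M. Grohe, S. Kreutzer, S. Siebertz. Deciding first-order properties of nowhere dense graphs. *J. ACM* 64 (2017), Article 17.
5. A. Gyárfás. Problems from the world surrounding perfect graphs. *Zastos. Mat.* 19 (1987), 413–441.
6. H.-O. Le, V. B. Le. A complexity dichotomy for matching cut in (bipartite) graphs of fixed diameter. *Theoret. Comput. Sci.* 770 (2019), 69–78.
7. H.-O. Le, V. B. Le. Complexity and algorithms for matching cut problems in graphs without long induced paths and cycles. arXiv:2307.05402.
8. F. Lucke. Matching cut and variants on bipartite graphs of bounded radius and diameter. arXiv:2501.08735.
9. F. Lucke, J. Marchand, J. Olbrich. Finding minimum matching cuts in $H$-free graphs. arXiv:2502.18942.
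10. F. Lucke, D. Paulusma, B. Ries. On the complexity of matching cut for graphs of bounded radius and $H$-free graphs. *Theoret. Comput. Sci.* 936 (2022), 33–42.
11. F. Lucke, D. Paulusma, B. Ries. Finding matching cuts in $H$-free graphs. *Algorithmica* 85 (2023), 3290–3322.
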